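\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\def\MM{\mathcal M} \def\GG{\mathcal G} \def\TT{\mathcal T}
\def\AA{\mathcal A} \def\SS{\mathcal S} \def\FF{\mathcal F}
\def\Z{\mathbb Z} \def\R{\mathbb R} \def\HH{\mathbb H^2}
\def\rk{{\rm rk}} \def\Com{{\rm Com}} \def\Aut{{\rm Aut}} \def\Out{{\rm Out}}

\title[Injective homomorphisms in arbitrary genus]{Injective homomorphisms of mapping class groups of non-orientable surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a compact, connected, non-orientable surface of genus $\rho$ with $n$ boundary components and negative Euler characteristic. We prove that all injective homomorphisms from finite index subgroups of $\MM(N)$ to $\MM(N)$ are conjugations if and only if $\rho+n\ge5$. This was known for $\rho\ge5$. For $\rho+n\ge 5$ we also allow as target the mapping class group of any surface, orientable or not, whose Teichm\"uller space has dimension at most that of $N$. On the other side of the threshold, we show that the mapping class group of the closed non-orientable surface of genus $4$ is not co-Hopfian.
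\end{abstract}

\maketitle

\section{Introduction}

Our surfaces are compact and connected and have negative Euler characteristic. We write $N_{\rho,n}$ (resp. $S_{\rho,n}$) for the non-orientable (resp. orientable) surface of genus $\rho$ with $n$ boundary components. The \emph{mapping class group} $\MM(S)$ consists of the isotopy classes of all homeomorphisms of $S$. The boundary need not be fixed, so its components, which we call \emph{holes}, behave like punctures. For a surface $S$ with $n$ holes we put
\[
d(S)=-3\chi(S)-n .
\]
This is the dimension of the Teichm\"uller space of $S$, with the holes regarded as cusps. In particular $d(N_{\rho,n})=3\rho+2n-6$.

Irmak and Paris \cite[Theorem 1.1]{IP} proved that, for $N=N_{\rho,n}$ with $\rho\ge5$, every injective homomorphism from a finite index subgroup of $\MM(N)$ to $\MM(N)$ is conjugation by an element of $\MM(N)$. We determine the exact range of this statement, and we let the target vary.

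\begin{thm}\label{main}
Let $N=N_{\rho,n}$ with $\rho+n\ge5$, and let $S$ be a surface, orientable or not, with $d(S)\le d(N)$. Let $\GG$ be a finite index subgroup of $\MM(N)$ and let $\varphi:\GG\to\MM(S)$ be an injective homomorphism. Then there is a homeomorphism $f_0:N\to S$, unique up to isotopy, such that $\varphi(g)=f_0gf_0^{-1}$ for all $g\in\GG$.
\end{thm}

\begin{thm}\label{low}
Let $N=N_{\rho,n}$ with $\rho+n\le4$. Then some finite index subgroup of $\MM(N)$ has an injective homomorphism to $\MM(N)$ which is not a conjugation. Moreover, $\MM(N_{4,0})$ is isomorphic to a proper subgroup of itself.
\end{thm}

The bound on $d(S)$ is also sharp. If $n\ge1$, gluing a M\"obius band to a hole embeds the stabilizer of this hole in $\MM(N_{\rho+1,n-1})$, and $d(N_{\rho+1,n-1})=d(N_{\rho,n})+1$.

For orientable surfaces, the results corresponding to \cite{IP} are due to Irmak \cite{Ir1}, Behrstock--Margalit \cite{BeM} and Bell--Margalit \cite{BlM}, and the version with two surfaces is due to Shackleton \cite{Sh}. For non-orientable surfaces, Atalan and Szepietowski \cite{AS} classified the isomorphisms between full mapping class groups of genus at least $5$ and of equal rank. They expected their theorem to extend to smaller genus when the complexity is large enough. Theorem \ref{main} confirms this, and it has the following consequences.

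\begin{corl}\label{com}
Let $N=N_{\rho,n}$ with $\rho+n\ge5$. Then $\Aut(\MM(N))$ and the abstract commensurator $\Com(\MM(N))$ are isomorphic to $\MM(N)$, and $\Out(\MM(N))$ is trivial.
\end{corl}

\begin{corl}\label{class}
Let $N=N_{\rho,n}$ with $\rho+n\ge5$ and let $S$ be any surface. If $\MM(N)$ and $\MM(S)$ have isomorphic finite index subgroups, then $S$ is homeomorphic to $N$.
\end{corl}

The complex of all curves of $N_{\rho,n}$ is known to be rigid for $\rho+n\ge5$ (Atalan--Korkmaz \cite{AK}, Irmak \cite{Ir2}; see also \cite{HH}). As observed in \cite{IP2}, this does not directly apply to homomorphisms, because one-sided curves are hard to detect in the group. The proof in \cite{IP} rests instead on the rigidity of the complex of two-sided curves, established in \cite{IP2} for $\rho\ge5$.

We follow \cite{IP} in the first step, which shows that $\varphi$ sends powers of most Dehn twists to powers of Dehn twists (Section \ref{s3}). We then show that $\varphi$ virtually sends a point-pushing subgroup into a point-pushing subgroup, and we recover $f_0$ from the circle at infinity (Section \ref{s4}). This uses the trees of Kent--Leininger--Schleimer \cite{KLS}. The idea of using the circle in this way goes back to the work of Mosher and Whyte on quasi-isometries \cite{Mo}. An induction starting at $N_{1,4}$ completes the proof (Section \ref{s5}). When $N$ is closed, we prove that $S$ is homeomorphic to $N$ and then quote \cite{IP}. Theorem \ref{low} is proved in Section \ref{s6}.

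\section{Preliminaries}\label{s2}

\subsection{Curves and reduction systems}

A circle in $S$ is \emph{generic} if it bounds neither a disk nor a M\"obius band and is not parallel to a hole. In this paper a \emph{curve} is the isotopy class of a generic \emph{two-sided} circle. Two curves \emph{cross} if their intersection number is non-zero. The finite sets of pairwise non-crossing curves are the simplices of a complex $\TT(S)$. We write $t_\alpha$ for a Dehn twist along $\alpha$, and $S_\AA$ for the result of cutting $S$ along $\AA$. A curve is \emph{outer} if it bounds a pair of pants together with two holes, which it is said to \emph{enclose}.

The \emph{rank} of $S$ is $\rk(S)=\lfloor d(S)/2\rfloor$. Note that $d(S)$ is odd exactly when $S$ is non-orientable of odd genus. Cutting along a curve lowers the sum of the values of $d$ over the components by $2$. The only surfaces without curves are $S_{0,3}$ and $N_{1,2}$, for which $d=0$ and $d=1$. So a simplex has at most $\rk(S)$ vertices, and we call it \emph{full} if equality holds. One obtains a full simplex by cutting along non-separating curves and then along outer curves. It follows that a simplex $\AA$ lies in a full one if and only if at most one component of $S_\AA$ has odd $d$.

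We use the following standard facts.

\smallskip\noindent
(F1) The group $\MM(S)$ is virtually torsion-free. The kernel of the homomorphism given by cutting along disjoint, non-isotopic generic circles is free abelian, with basis the twists along the two-sided ones. A product of non-zero powers of the twists along the vertices of a simplex determines this simplex. We have $ft_\alpha f^{-1}=t_{f(\alpha)}^{\pm1}$, and a non-zero power of $t_\alpha$ fixes $\beta$, or commutes with a non-zero power of $t_\beta$, if and only if $\alpha$ and $\beta$ do not cross. See \cite{St}.

\smallskip\noindent
(F2) Let $H$ be an abelian subgroup of $\MM(S)$. The union $\SS(H)$ of the canonical reduction systems $\SS(f)$, $f\in H$, is an $H$-invariant system of disjoint generic circles, possibly one-sided. A finite index subgroup of $H$ acts on each component of $S_{\SS(H)}$ either trivially or through a cyclic group generated by a pseudo-Anosov class. The centralizer of a pseudo-Anosov class is virtually cyclic. See \cite{BLM,Wu,Ku}.

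\smallskip\noindent
(F3) The groups $\MM(S_{0,3})$ and $\MM(N_{1,2})$ are finite. The surface $N_{2,1}$ has exactly one curve, whose twist generates a finite index subgroup \cite{St}. Every surface other than these three and $N_{3,0}$ carries a pseudo-Anosov class $f$ (see \cite{Pe,Str}). For curves $\alpha,\beta$ and large $k$, the curves $f^k(\alpha)$ and $\beta$ cut the surface into disks and collars of holes. No power of $f$ fixes a non-trivial, non-peripheral conjugacy class of the fundamental group.

\smallskip\noindent
(F4) Say that a set $\FF$ of curves \emph{fills} if every curve crosses a member of $\FF$. In that case only finitely many mapping classes fix all members of $\FF$. If $\FF\ne\emptyset$ does not fill, then some boundary component of the subsurface spanned by $\FF$ is a curve. This curve has finite orbit under the stabilizer of $\FF$.

\smallskip\noindent
(F5) Regard holes as cusps of finite area hyperbolic metrics. An injective homomorphism between fundamental groups of surfaces which sends parabolics to parabolics is induced by a finite covering \cite[Theorem 13.1]{He}. Hence it is induced by a homeomorphism of the circles at infinity. If $O$ is a finite area hyperbolic $2$-orbifold without mirrors, then the outer automorphisms of $\pi_1(O)$ that preserve parabolics form a subgroup of $\MM(O^\circ)$, where $O^\circ$ is obtained by turning the cone points into holes \cite[Chapter 5]{ZVC}.

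\smallskip
Let $\TT_0(S)$ be the subcomplex spanned by the curves $\alpha$ such that $\{\alpha\}$ is the intersection of two full simplices. Part (1) below is \cite[Lemma 3.2]{IP} when the genus is at least $5$.

\begin{lem}\label{T0}
\begin{itemize}
\item[(1)] A curve $\alpha$ lies in $\TT_0(S)$ if and only if no component of $S_\alpha$ is homeomorphic to $N_{2,1}$ and at most one has odd $d$. In particular, non-separating curves lie in $\TT_0(S)$.
\item[(2)] Each $\alpha\in\TT_0(S)$ lies in a full simplex contained in $\TT_0(S)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The parity condition says that $\alpha$ lies in a full simplex. A full simplex containing the boundary of a copy of $N_{2,1}$ also contains the curve of this copy. So the conditions are necessary. If they hold, take a full simplex containing $\alpha$, and get a second one by applying a large power of a pseudo-Anosov class on each component of $S_\alpha$ of positive rank.

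(2) Take a full simplex containing $\alpha$. A vertex $\beta\notin\TT_0(S)$ bounds a copy of $N_{2,1}$, whose curve $\beta_0$ is another vertex. Cut along all vertices except $\beta$. The piece containing $\beta$ is $S_{0,4}$ or $N_{1,3}$, and two of its holes come from $\beta_0$. Replace $\beta$ by a curve of this piece which separates these two holes. The new curve is non-separating in $S$. Repeat as long as necessary.
\end{proof}

\subsection{Abelian subgroups}

The next lemma is essentially contained in \cite{BLM}, \cite{Ku} and \cite[Proposition 2.7]{IP}. We need it in every genus, so we give the proof.

\begin{lem}\label{ab}
Let $H$ be an abelian subgroup of $\MM(S)$ and let $\AA$ be the set of two-sided members of $\SS(H)$. Then $\rk(H)\le\rk(S)$. If equality holds, then $H$ contains a non-zero power of $t_\alpha$ for each $\alpha\in\AA$, and $\AA$ lies in a full simplex whose other vertices avoid any given finite set.
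\end{lem}

\begin{proof}
Let $Y_1,\dots,Y_m$ be the components of $S_{\SS(H)}$ on which $H$ acts with infinite image. Each has infinitely many curves by (F3); choose a curve $\beta_i$ in $Y_i$. Then $\AA\cup\{\beta_1,\dots,\beta_m\}$ is a simplex, so (F1) and (F2) give
\[
\rk(H)\le \rk\big(H\cap\langle t_\alpha:\alpha\in\AA\rangle\big)+m\le|\AA|+m\le\rk(S).
\]
The remaining assertions follow from the case of equality.
\end{proof}

\subsection{Point-pushing subgroups}\label{push}

Let $p$ be a hole of $S$ and let $X$ be obtained by capping $p$ with a disk, whose center we also call $p$. Assume $\chi(X)<0$. Then $d(X)=d(S)-2$, and the stabilizer $\MM(S,p)$ of $p$ fits in the Birman exact sequence
\[
1\to\pi=\pi_1(X,p)\to\MM(S,p)\to\MM(X)\to1
\]
(see \cite{Ko}). Lifting to the universal cover $\HH$ of $X$ gives a faithful action of $\MM(S,p)$ on $\partial\HH$, in which $\pi$ acts as the deck group. The parabolic elements of $\pi$ are the non-zero powers of the twists along outer curves enclosing $p$.

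A \emph{$p$-pair} is a pair of distinct curves of $S$ which bound a pair of pants together with $p$. Its two members become the same curve of $X$. If $d(S)>4$, a $p$-pair determines $p$, since two such pairs of pants with the same two boundary curves would make up $S_{1,2}$ or $N_{2,2}$.

For a curve $\gamma$ of $X$, let $T_\gamma$ be the subgraph of $\TT(S)$ spanned by the curves that become $\gamma$ in $X$. Its edges are $p$-pairs. It is $\pi$-equivariantly isomorphic to the tree dual to the lifts of $\gamma$ in $\HH$ \cite[Theorem 7.1]{KLS}. The isomorphism does not depend on orientability: isotope a vertex to the geodesic $\gamma$, follow $p$ during the isotopy, and record the region of $\HH$ in which the lifted path ends.

\begin{lem}\label{cent}
Let $N=N_{\rho,n}$ with $\rho+n\ge5$. Every finite index subgroup of $\MM(N)$ has trivial centralizer. Consequently, in Theorem \ref{main}, $f_0$ is unique, and it suffices to find $f_0$ for a finite index subgroup of $\GG$.
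\end{lem}

\begin{proof}
For $n=0$ the first claim is \cite[Lemma 4.1]{IP}. Let $p$ be a hole. An element of the centralizer fixes every curve, hence a $p$-pair, hence $p$. It commutes with a finite index subgroup of $\pi$, so it acts trivially on $\partial\HH$ and is trivial.

If $\varphi$ is conjugation by $f_0$ on a finite index normal subgroup of $\GG$, then $g^{-1}f_0^{-1}\varphi(g)f_0$ centralizes this subgroup for each $g\in\GG$. So it is trivial.
\end{proof}

\section{Super-injective simplicial maps}\label{s3}

In this section $R$ and $S$ are surfaces with $\rk(R)\ge2$ and $d(S)\le d(R)$, $\GG$ is a finite index subgroup of $\MM(R)$, and $\varphi:\GG\to\MM(S)$ is an injective homomorphism. We write $\GG_\AA$ for the stabilizer of a simplex $\AA$ in $\GG$. A map between sets of curves is \emph{super-injective} if two curves cross exactly when their images do.

\subsection{The map induced by an injective homomorphism}

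The proof of the following proposition is adapted from \cite[Propositions 3.3 and 3.4]{IP}.

\begin{prop}\label{lam}
We have $\rk(S)=\rk(R)$. There is an injective and super-injective map $\lambda:\TT_0(R)\to\TT_0(S)$ such that $\varphi$ sends a non-zero power of $t_\alpha$ to a non-zero power of $t_{\lambda(\alpha)}$ for every $\alpha\in\TT_0(R)$. It satisfies $\lambda(g\alpha)=\varphi(g)\lambda(\alpha)$ for $g\in\GG$.
\end{prop}

\begin{proof}
Lemma \ref{ab} gives $\rk(S)=\rk(R)$. Let $\AA_1,\AA_2$ be full simplices with $\AA_1\cap\AA_2=\{\alpha\}$. For a suitable $k\ge1$ put $H_j=\varphi(\langle t_\beta^k:\beta\in\AA_j\rangle)$ and $f=\varphi(t_\alpha^k)$. Both groups $H_j$ have rank $\rk(S)$, and $H_1\cap H_2=\langle f\rangle$ by (F1).

Suppose that $\SS(f)$ has no two-sided member. Then $S_{\SS(f)}$ is connected, cutting along $\SS(f)$ is injective, and $f$ becomes pseudo-Anosov. So $H_1$ is virtually cyclic, which contradicts $\rk(R)\ge2$.

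Hence $\SS(f)$ contains a curve $\alpha'$. By Lemma \ref{ab}, if a curve lies in both $\SS(H_1)$ and $\SS(H_2)$, then a non-zero power of its twist lies in $\langle f\rangle$. This applies to $\alpha'$, and so it applies to no other curve. By the same lemma, $\{\alpha'\}$ is then the intersection of two full simplices. We put $\lambda(\alpha)=\alpha'$. The other properties follow from (F1) and the injectivity of $\varphi$.
\end{proof}

\begin{lem}\label{inv}
Let $\AA\subset\TT_0(R)$ be the intersection of two full simplices of $\TT(R)$. If a curve $\epsilon$ of $S$ has finite orbit under $\varphi(\GG_\AA)$, then $\epsilon\in\lambda(\AA)$.
\end{lem}

\begin{proof}
Define $H_1,H_2$ from the two full simplices as above, with $k$ so divisible that both groups commute with $t_\epsilon$. Their rank is maximal, so each contains a non-zero power of $t_\epsilon$. Thus such a power lies in $H_1\cap H_2=\varphi(\langle t_\alpha^k:\alpha\in\AA\rangle)$, and (F1) applies.
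\end{proof}

We call a curve \emph{splitting} if it cuts the surface into two components of positive rank.

\begin{lem}\label{comp}
Let $\alpha\in\TT_0(R)$.
\begin{itemize}
\item[(1)] Two vertices of $\TT_0(R)$ adjacent to $\alpha$ lie in the same component of $R_\alpha$ if and only if their images lie in the same component of $S_{\lambda(\alpha)}$.
\item[(2)] The curve $\alpha$ is splitting if and only if $\lambda(\alpha)$ is.
\item[(3)] Suppose that $\alpha$ is not splitting. Let $Y$ and $Z$ be the components of positive rank of $R_\alpha$ and $S_{\lambda(\alpha)}$. There is an injective homomorphism $\varphi_\alpha$ from a finite index subgroup of $\MM(Y)$ to $\MM(Z)$ which sends a non-zero power of $t_\beta$ to a power of $t_{\lambda(\beta)}$, for every $\beta\in\TT_0(R)$ lying in $Y$. Moreover $d(Z)\le d(S)-2$, with equality unless $\lambda(\alpha)$ cuts off a copy of $N_{1,2}$.
\end{itemize}
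\end{lem}

\begin{proof}
(1) Let $\beta,\beta'$ be the two vertices, and let $\GG'$ be the subgroup of $\GG_\alpha$ preserving the sides of $\alpha$. The component containing $\beta$ is not $N_{2,1}$, so some element of $\GG'$ is pseudo-Anosov on it. If $\beta'$ lies in this component, then some $\delta\in\GG'\beta$ crosses both $\beta$ and $\beta'$. The curve $\lambda(\delta)$ crosses their images and does not cross $\lambda(\alpha)$, so the images lie in one component.

In particular $\lambda(\GG'\beta)$ lies in one component of $S_{\lambda(\alpha)}$. It fills this component, by (F4) and Lemma \ref{inv}. If $\beta'$ lies on the other side of $\alpha$, then $\lambda(\beta')$ crosses no member of $\lambda(\GG'\beta)$, so it lies in another component.

(2) Take a full simplex $\AA\subset\TT_0(R)$ containing $\alpha$. Then $\lambda(\AA)$ is full. Every component of positive rank of $R_\alpha$ (resp. $S_{\lambda(\alpha)}$) contains a vertex of $\AA$ (resp. $\lambda(\AA)$). Now apply (1).

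(3) Pass to a finite index subgroup of $\GG'$ which acts trivially on the component of $R_\alpha$ of rank zero, if there is one, and whose images in $\MM(Y)$ and $\MM(Z)$ are torsion-free. An element acting trivially on $Y$ is a power of $t_\alpha$. Its image in $\MM(Z)$ has finite order, so it is trivial. This defines $\varphi_\alpha$.

Choose $\beta\in\TT_0(R)$ in $Y$. If $\varphi(g)$ acts trivially on $Z$, then $g$ fixes every member of $\GG'\beta$, because $\lambda$ is injective. This set fills $Y$, so $g$ acts trivially on $Y$. Hence $\varphi_\alpha$ is injective. The last assertion follows from the behavior of $d$ under cutting.
\end{proof}

\subsection{Spheres with holes}

We need the following case of Shackleton's theorem \cite[Theorem 1]{Sh}. Let $R$ and $S$ be orientable of the same rank $r\ge2$. If $r=2$, assume that both are $S_{0,5}$. If $r=3$, assume that they are homeomorphic or that one of them is $S_{1,3}$. Then every injective simplicial map $\TT(R)\to\TT(S)$ is induced by a homeomorphism.

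\begin{lem}\label{sphere}
Suppose that $R=S_{0,m}$, $m\ge5$, and that $S$ has a hole. Then one of the following holds.
\begin{itemize}
\item[(1)] The map $\lambda$ is induced by a homeomorphism $R\to S$.
\item[(2)] We have $m=5$ and $S=S_{1,2}$, and there is a hole $x$ of $R$ such that $\lambda$ sends every outer curve enclosing $x$ to a separating curve.
\end{itemize}
\end{lem}

\begin{proof}
Here $\TT_0(R)=\TT(R)$, and $d(S)=d(R)$ is even. We first show that $S$ is orientable.

If $m=5$, the only non-orientable candidate is $N_{2,2}$. The vertices of $\TT_0(N_{2,2})$ are the non-separating curves. They span the tree $T_\gamma$, where $\gamma$ is the curve of $N_{2,1}$. This is impossible because $\TT(S_{0,5})$ contains a pentagon.

If $m\ge6$, let $\alpha_2,\dots,\alpha_{m-2}$ bound nested disks, where the disk of $\alpha_i$ has $i$ holes. Their images cut $S$ into pairs of pants. By Lemma \ref{comp}, the curves $\lambda(\alpha_3),\dots,\lambda(\alpha_{m-3})$ are separating, and $\lambda(\alpha_3)$ separates $\lambda(\alpha_2)$ from $\lambda(\alpha_{m-2})$. So every cycle in the dual graph of this decomposition is a loop. If $S$ were non-orientable, one of these loops would give a copy of $N_{2,1}$ bounded by some $\lambda(\alpha_i)$, contrary to Lemma \ref{T0}.

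Shackleton's theorem now gives (1), unless $S=S_{1,2}$. In that case the hyperelliptic involution gives an isomorphism $\TT(S)\to\TT(S_{0,5})$, under which the separating curves correspond to the curves enclosing one particular hole \cite{Lu}. Applying Shackleton's theorem to the composition with $\lambda$ gives (2).
\end{proof}

\subsection{The projective plane with four holes}

Every curve of $N_{1,n}$ bounds a unique disk with holes, and lies in $\TT_0(N_{1,n})$.

\begin{lem}\label{N14}
Suppose that $R=N_{1,4}$. Then $\lambda$ sends outer curves to outer curves. Let $p$ be a hole of $R$ and let $\gamma$ be a curve of the surface obtained by capping $p$. Then there is a hole $p'$ of $S$ such that $\lambda$ sends every edge of $T_\gamma$ to a $p'$-pair.
\end{lem}

\begin{proof}
Number the holes $1,2,3,4$, and \emph{label} each curve by the set of holes in its disk. The labels of adjacent curves are two complementary pairs, or a pair and a triple containing it. Every curve labeled $123$ lies in a pentagon with consecutive labels $12$, $123$, $23$, $234$, $34$. To see this, put the four holes in a row in a disk and take round circles.

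\emph{Claim 1. If $\alpha$ is outer, then $S_{\lambda(\alpha)}$ has a component homeomorphic to $N_{1,3}$.}

In Lemma \ref{comp}(3) we have $Y=N_{1,3}$, and $Z$ is $S_{0,4}$, $S_{1,1}$ or $N_{1,3}$. The mapping class groups of $S_{0,4}$ and $S_{1,1}$ are virtually lattices in ${\rm PSL}_2(\R)$, with the twists as parabolic elements up to powers and roots. The stabilizer $K$ in $\MM(Y)$ of a one-sided circle is virtually $\MM(S_{0,4})$, and $\varphi_\alpha$ sends powers of its twists to powers of twists. If $Z$ were orientable, (F5) would show that a finite index subgroup of $K$ has image of finite index in $\MM(Z)$. But $K$ has infinite index in $\MM(Y)$ by (F3), and $\varphi_\alpha$ is injective. This proves Claim 1.

\emph{Claim 2. The curves labeled $12$ or $34$ span a connected graph.}

Regard the holes as points of the projective plane, and these curves as arcs from $1$ to $2$ or from $3$ to $4$. Every arc of the second kind is disjoint from an arc of the first kind. By the usual surgery, any two arcs from $1$ to $2$ are joined by a sequence of such arcs in which consecutive ones have disjoint interiors. So let $a,a'$ be two such arcs with disjoint interiors. If the circle $a\cup a'$ is one-sided, its complement is a disk, which contains an arc from $3$ to $4$. Otherwise it bounds a M\"obius band. This band contains an arc $a''$ from $1$ to $2$ such that $a\cup a''$ and $a'\cup a''$ are one-sided. This proves Claim 2, which holds equally for the other pairs of complementary labels.

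By Claim 1 we have $d(S)=5$, so $S$ is $N_{3,1}$ or $N_{1,4}$. Suppose $S=N_{3,1}$. Then outer curves are sent to non-separating curves. Disjoint non-separating curves of $S$ become equal in $N_{3,0}$, which has rank one. By Claim 2, the images of all curves with a given two-element label become equal in $N_{3,0}$.

A curve $\beta$ labeled by a triple is adjacent to two distinct outer curves with the same label. If $\lambda(\beta)$ were separating, it would bound a one-holed torus containing the images of these two curves, and these images would remain distinct in $N_{3,0}$. So $\lambda(\beta)$ is non-separating. It follows that $\lambda$ embeds a pentagon in one of the trees of Subsection \ref{push}, which is absurd.

Thus $S=N_{1,4}$, and outer curves are sent to outer curves by Claim 1. By Claim 2, the label of $\lambda(\alpha)$ for $\alpha$ outer is a function $u$ of the label of $\alpha$, and $u$ commutes with taking complements. No curve is adjacent to two curves with complementary labels. Applying this to the image of the vertex $234$ of a pentagon gives $u(23)\ne u(12)$. The image of any curve labeled $123$ is adjacent to curves labeled $u(12)$ and $u(23)$. So its label is the triple $u(12)\cup u(23)$.

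We may assume that $p=3$ and that $\gamma$ encloses $1$ and $2$. Each edge of $T_\gamma$ then has labels $12$ and $123$. Its image is a $p'$-pair, where $\{p'\}=u(23)\setminus u(12)$.
\end{proof}

\section{A criterion for being induced by a homeomorphism}\label{s4}

In this section $N,S,\GG,\varphi$ are as in Theorem \ref{main}, $\lambda$ is given by Proposition \ref{lam}, and $p$ is a hole of $N$. We write $X=N_{\rho,n-1}$ for the capped surface and $\pi=\pi_1(X,p)$. Since $\rho+n-1\ge4$, the surface $X$ carries a pseudo-Anosov class. By Lemma \ref{T0}, $\TT_0(N)$ contains all outer curves, as well as $T_\gamma$ for every $\gamma\in\TT_0(X)$.

\begin{prop}\label{crit}
Assume the following.
\begin{itemize}
\item[(a)] The map $\lambda$ sends outer curves to outer curves.
\item[(b)] There are $\gamma\in\TT_0(X)$ and a hole $p'$ of $S$ such that $\lambda$ sends every edge of $T_\gamma$ to a $p'$-pair.
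\end{itemize}
Then $\varphi$ is induced by a homeomorphism $N\to S$.
\end{prop}

For a curve $\delta$ of $X$, let $L_\delta$ be the set of lifts of its geodesic representative to $\HH$. We view each lift as a pair of points of $\partial\HH$.

\begin{lem}\label{delta}
Let $K$ be a finite index subgroup of $\MM(N,p)$ and let $\gamma$ be a curve of $X$. Let $\Delta$ be the group of homeomorphisms of $\partial\HH$ which preserve $L_\delta$ for every $\delta\in K\gamma$. Then $\Delta=\pi$.
\end{lem}

\begin{proof}
Clearly $\Delta$ contains $\pi$ and is normalized by $K$. By (F3), two curves of $K\gamma$ cut $X$ into disks and collars of holes. Their lifts form a connected $4$-valent graph $\Theta\subset\HH$. The cyclic order of the endpoints determines which lines cross, the order of the crossings along each line, and the cyclic order of the edges at each vertex. So $\Delta$ acts on $\Theta$ and permutes the boundaries of the complementary regions.

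An element of $\Delta$ which fixes the four edges at a vertex preserves the orientation of $\partial\HH$. By connectedness it fixes all edges, hence a dense subset of $\partial\HH$, so it is trivial. As $\pi$ has finitely many orbits of vertices, the index $k=[\Delta:\pi]$ is finite. Extend the action over each region by coning from its center or its cusp. The quotient of the plane by $\Delta$ is then an orbifold $O$ of finite type, covered by $X$ with degree $k$. After pulling back a hyperbolic metric from $O$, we may assume that $\Delta$ acts by isometries.

Suppose that $\Delta$ contains reflections. Their axes project to finitely many geodesics of $X$, each of which is closed or runs from cusp to cusp, and $K$ permutes these. So some pseudo-Anosov class of $X$ has a lift which fixes both ends of an axis. The square of this lift commutes with the stabilizers in $\pi$ of both ends. These stabilizers generate a group containing a hyperbolic element, which contradicts (F3).

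Thus $O$ has no mirrors. It is non-orientable, so $O^\circ=N_{\rho_0,m}$ for some $\rho_0\ge1$ and $m\ge0$. By (F5), conjugation gives a homomorphism $K\to\MM(O^\circ)$. A homeomorphism of $\partial\HH$ which commutes with $\pi$ is trivial, so the kernel is $K\cap\Delta$. This kernel contains $K\cap\pi$ with finite index. Lemma \ref{ab} now gives
\[
\rk(O^\circ)\ge\rk(X)\ge1 .
\]

Let $s_j$ be the number of points or cusps of $X$ above the $j$-th cone point or cusp of $O$. By the Riemann--Hurwitz formula,
\[
d(X)=3k(\rho_0-2)+\sum_{\text{cone points}}3(k-s_j)+\sum_{\text{cusps}}(3k-s_j).
\]
We have $s_j\le k/2$ at a cone point and $s_j\le k$ at a cusp. Also $6(\rho_0-2)+3m>0$, because $\rk(O^\circ)\ge1$. If $k\ge2$ we therefore get
\[
6(\rho_0-2)+3m\ \le\ d(X)\ \le\ 2\,\rk(O^\circ)+1,
\]
and the first inequality is strict unless $X$ is closed. The last term is $3(\rho_0-2)+2m$ if $\rho_0$ is odd, and one more if $\rho_0$ is even. The only solutions with $\rk(O^\circ)\ge1$ are $(\rho_0,m)=(1,3)$ and $(2,1)$. For both of them the two extreme terms equal $3$. Then $X=N_{3,0}$, which is excluded. So $k=1$.
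\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
By Lemma \ref{cent} we may replace $\GG$ by finite index subgroups. So we assume that $\GG$ fixes $p$ and that $\varphi(\GG)$ fixes $p'$. Let $X'$ be obtained from $S$ by capping $p'$, and put $\pi'=\pi_1(X',p')$ and $\pi_0=\pi\cap\GG$. As $T_\gamma$ is connected, $\lambda$ embeds it in the tree $T_{\gamma'}$ of some curve $\gamma'$ of $X'$. By equivariance, $\lambda$ embeds $T_\delta$ in $T_{\delta'}$ for every $\delta=g\gamma$, $g\in\GG$, where $\delta'=\varphi(g)\gamma'$.

\emph{Step 1. No curve of $X'$ has finite orbit under $\varphi(\GG)$.}

Otherwise we may assume that $\varphi(\GG)$ fixes a curve $\epsilon$ of $X'$. Let $\AA$ be an edge of $T_\gamma$. The image of $\varphi(\GG)$ in $\MM(X')$ contains a non-zero power of $t_{\gamma'}$, so $\epsilon$ does not cross $\gamma'$.

Suppose $\epsilon\ne\gamma'$. The cut surface $X'_{\gamma'}$ is $S_{\lambda(\AA)}$ without the pair of pants containing $p'$. So $\epsilon$ defines a curve of $S$ which is not in $\lambda(\AA)$ and has finite orbit under $\varphi(\GG_\AA)$. But $\AA$ is the intersection of two full simplices, because $\gamma\in\TT_0(X)$. This contradicts Lemma \ref{inv}.

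So $\epsilon=\gamma'$. Choose $\delta\in\GG\gamma$ crossing $\gamma$, and a non-trivial $x\in\pi_0$ whose axis is a lift of $\delta$. Then $x$ fixes a vertex of $T_\delta$ and acts on $T_\gamma$ as a hyperbolic isometry. Both trees embed equivariantly in $T_{\gamma'}$. Hence $\varphi(x)$ is both elliptic and hyperbolic on $T_{\gamma'}$, a contradiction.

\emph{Step 2. After passing to a finite index subgroup, $\varphi(\pi_0)\subset\pi'$.}

The group $\pi_0$ preserves each $T_\delta$. So the image of $\varphi(\pi_0)$ in $\MM(X')$ fixes every curve in $\varphi(\GG)\gamma'$. This orbit fills by Step 1 and (F4), so the image is finite. Since $\MM(X')$ is virtually torsion-free, we may assume that it is trivial.

\emph{Step 3. There is a homeomorphism $h$ from the circle at infinity of $X$ to that of $X'$ such that $hgh^{-1}=\varphi(g)$ for all $g\in\GG$. It satisfies $h(L_\delta)=L_{\delta'}$ for all $\delta\in\GG\gamma$.}

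Let $x\in\pi_0$ be parabolic. By (a), a power of $\varphi(x)$ is a non-zero power of the twist along an outer curve. This curve encloses $p'$: otherwise, as $\rk(S)\ge2$, it would remain generic in $X'$, and $\varphi(x)$ would not lie in $\pi'$. So $\varphi(x)$ is parabolic.

By (F5), $\varphi(\pi_0)$ has finite index in $\pi'$, and $\varphi|_{\pi_0}$ is induced by a homeomorphism $h$ of the circles. For $g\in\GG$ the maps $hg$ and $\varphi(g)h$ induce the same homomorphism on $\pi_0$. So they agree on the attracting fixed points of its hyperbolic elements, and hence everywhere.

An edge of $T_\delta$ corresponds to a line of $L_\delta$, which is the axis of some $x\in\pi_0$. Its image in $T_{\delta'}$ is fixed by $\varphi(x)$, so it corresponds to the axis of $\varphi(x)$. Thus $\lambda$ and $h$ agree on edges. The subtree $\lambda(T_\delta)$ is invariant under a finite index subgroup of $\pi'$, and such a subgroup acts minimally on $T_{\delta'}$. Therefore $\lambda(T_\delta)=T_{\delta'}$ and $h(L_\delta)=L_{\delta'}$.

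\emph{Step 4. Conclusion.}

By Step 3 and Lemma \ref{delta} we have $h^{-1}\pi'h\subset\pi$. By (F5) this inclusion is induced by a covering $X'\to X$, of some degree $j$. The surface $X'$ has at most $j$ times as many holes as $X$, so $d(X')\ge j\,d(X)$. On the other hand,
\[
d(X')=d(S)-2\le d(N)-2=d(X).
\]
Hence $j=1$. So $h$ is the boundary map of the based lift of a homeomorphism $(X,p)\to(X',p')$, which defines a homeomorphism $f_0:N\to S$. For $g\in\GG$, the classes $\varphi(g)$ and $f_0gf_0^{-1}$ have the same action on the circle. Hence they are equal.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{com} and \ref{class}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $d(N)$. For $N=N_{1,4}$ the theorem follows from Lemma \ref{N14} and Proposition \ref{crit}. In all other cases $\rk(S)=\rk(N)\ge3$. Call a curve $\alpha$ of $N$ \emph{good} if
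\begin{itemize}
\item $\rho=1$ and $\alpha$ is outer, or
\item $\rho=2$ and $\alpha$ is non-separating, or
\item $\rho\ge3$, $\alpha$ is non-separating, and $N_\alpha$ is non-orientable.
\end{itemize}
A good curve lies in $\TT_0(N)$ and is not splitting. The surface $Y$ of Lemma \ref{comp}(3) is respectively $N_{1,n-1}$, $S_{0,n+2}$ or $N_{\rho-2,n+2}$, and
\begin{equation}\label{dZ}
d(Z)\le d(S)-2\le d(N)-2=d(Y).
\end{equation}
Apply to $\varphi_\alpha$ the inductive hypothesis if $\rho\ne2$, and Lemma \ref{sphere} if $\rho=2$. We get a homeomorphism $h_\alpha:Y\to Z$ such that $h_\alpha(\beta)=\lambda(\beta)$ for all $\beta\in\TT_0(N)$ lying in $Y$. The only possible exception is the case $N=N_{2,3}$, $Z=S_{1,2}$.

\emph{The case $n=0$.} Here $\rho\ge5$. Choose a good curve $\alpha$, and a non-separating curve $\beta$ of $Y$ with non-orientable complement in $Y$. Then $\beta$ is good, and $\lambda(\beta)=h_\alpha(\beta)$ is non-separating. The homeomorphism $h_\beta$ shows that $S_{\lambda(\beta)}$ is homeomorphic to $N_{\rho-2,2}$. So $S$ is homeomorphic to $N$, and \cite[Theorem 1.1]{IP} applies.

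From now on $n\ge1$. Let $\alpha$ be good. Let $C$ be the set of holes of $Y$ that come from $\alpha$, and let $C'$ be the set of holes of $Z$ that come from $\lambda(\alpha)$. Each of these sets has one or two elements.

\emph{Claim. The exceptional case does not occur, and $h_\alpha(C)=C'$.}

Since $\rk(Y)\ge2$, an outer curve $\beta$ of $Y$ is splitting in $N$ if and only if it encloses all of $C$. The same holds for $Z$, $S$ and $C'$. Moreover $\beta\in\TT_0(N)$, except possibly when $\rho\ge2$ and $\beta$ encloses $C$. Apart from these curves, Lemma \ref{comp}(2) gives
\begin{equation}\label{enc}
\beta\text{ encloses }C\iff\lambda(\beta)\text{ is splitting in }S.
\end{equation}
In the exceptional case, choose $\beta$ enclosing a pair of holes which is different from $C$ and contains the hole $x$ of Lemma \ref{sphere}(2). Then $\lambda(\beta)$ is separating in $Z=S_{1,2}$, so it encloses $C'$. This contradicts \eqref{enc}.

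Thus $h_\alpha$ exists. Any two holes of $Y$ are enclosed by an outer curve. If $\rho=1$, then $Y$ has at least four holes, and by \eqref{enc} the pairs of holes containing $C$ are those containing $h_\alpha^{-1}(C')$. If $\rho\ge2$, then $Y$ has at least three holes, and by \eqref{enc} no pair other than $C$ contains $h_\alpha^{-1}(C')$. In both cases $h_\alpha^{-1}(C')=C$, and the claim is proved.

In particular, $h_\alpha$ sends the holes of $N$ lying in $Y$ to holes of $S$. Fix a hole $p$ of $N$, with capped surface $X$. We check the hypotheses of Proposition \ref{crit}.

\emph{The case $\rho\ge2$.} Every outer curve $\beta$ is disjoint from a good curve $\alpha$. So $\lambda(\beta)=h_\alpha(\beta)$ is outer, which gives (a).

Let $\gamma$ be a non-separating curve of $X$, with non-orientable complement if $\rho\ge3$. All vertices of $T_\gamma$ are good. If $\{\alpha,\beta\}$ is an edge, then $\beta$ encloses $p$ and a hole coming from $\alpha$. By the claim, $\{\lambda(\alpha),\lambda(\beta)\}$ is an $h_\alpha(p)$-pair. By symmetry it is also an $h_\beta(p)$-pair, so $h_\alpha(p)=h_\beta(p)$. Since $T_\gamma$ is connected, (b) follows.

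\emph{The case $\rho=1$.} Let $\alpha$ be outer. By the claim $C'$ has one element, so $\lambda(\alpha)$ cuts off a surface of rank zero. This surface is not $N_{1,2}$, since $d(Z)=d(Y)$ forces equality in \eqref{dZ}. So $\lambda(\alpha)$ is outer, which gives (a).

Let $\gamma$ be an outer curve of $X$. Each edge of $T_\gamma$ consists of an outer curve $\alpha$ and a curve $\beta$ bounding a disk with three holes. All edges at $\alpha$ are sent to $h_\alpha(p)$-pairs. Since $n\ge5$, there is an outer curve $\delta$ outside the disk of $\beta$, and all edges at $\beta$ are sent to $h_\delta(p)$-pairs. Again (b) follows by connectedness.

In both cases Proposition \ref{crit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{com}]
Conjugation defines homomorphisms from $\MM(N)$ to $\Aut(\MM(N))$ and to $\Com(\MM(N))$. They are onto by Theorem \ref{main} and injective by Lemma \ref{cent}.
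\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
If $d(S)\le d(N)$, apply Theorem \ref{main}. Suppose $d(S)>d(N)$. The two ranks are equal by Lemma \ref{ab}, so $d(N)$ is even and $d(S)=d(N)+1\ge7$. Thus $S=N_{\rho',n'}$ with $\rho'+n'\ge5$. Theorem \ref{main}, with the roles of the surfaces exchanged, gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{low}}\label{s6}

There are seven surfaces to consider.

\subsection{The six surfaces other than $N_{4,0}$}

The group $\MM(N_{1,2})$ is dihedral of order $8$ \cite{Ko}; send its center to a non-central subgroup of order $2$. In $\MM(N_{2,1})$ the twist $t$ generates a finite index subgroup; send $t$ to $t^2$. The group $\MM(N_{3,0})\cong{\rm GL}_2(\Z)$ \cite{BC} has a non-abelian free subgroup of finite index, and so has $\MM(N_{1,3})$, by the Birman sequence. Such a subgroup embeds in itself with infinite index.

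For $N_{2,2}$, the point-pushing subgroup $\pi_1(N_{2,1})$ is free on a two-sided simple loop $x$ and a one-sided simple loop $y$ crossing it once. With suitable orientations, a twist $t$ along a curve parallel to $x$ commutes with $x$ and satisfies $tyt^{-1}=yx$. So $\MM(N_{2,2})$ has the finite index subgroup
\[
\langle x,t,y\mid [x,t]=1,\ y^{-1}ty=xt\rangle,
\]
which is an HNN extension of $\Z^2$. The endomorphism $x\mapsto x^2$, $t\mapsto t^2$, $y\mapsto y$ preserves reduced words, so it is injective. It is not a conjugation, since $t^2$ is not a Dehn twist.

For $N_{3,1}$, it is known that even $\MM(N_{3,1})$ has an outer automorphism (Atalan \cite[Proposition 4.5]{At}). Here is a direct argument for our statement. Write $N_{3,0}$ as the union of a one-holed torus and a M\"obius band, so that $\pi=\pi_1(N_{3,0})=P*_{\langle m^2\rangle}\langle m\rangle$, where $P$ is the fundamental group of the torus. The squares of the twists along two curves of the torus meeting once generate a free group $F$, which maps isomorphically onto a finite index subgroup of $\MM(N_{3,0})$. It preserves $P$ and fixes $m$. The group
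\[
\pi^+=P*_{\langle m^2\rangle}mPm^{-1}
\]
has index two in $\pi$, so $\pi^+\rtimes F$ has finite index in $\MM(N_{3,1})$.

Consider the automorphism of $\pi^+$ which is the identity on $P$ and conjugation by $m^2$ on $mPm^{-1}$. It is non-trivial and commutes with $F$, so it extends to $\pi^+\rtimes F$. A mapping class inducing it would fix $P$ pointwise, and would fix $m$ by uniqueness of roots in $\pi$. It would then be trivial, a contradiction.

\subsection{The surface $N_{4,0}$}

The hyperelliptic involution of $S_{1,2}$ preserves the orientation, fixes four points, and exchanges the two boundary circles. Identify each boundary point with its image. The result is $N=N_{4,0}$, with a curve $\beta$ coming from the boundary, and an involution $\iota$ whose fixed set consists of $\beta$ and four points. (Involutions of this kind and their centralizers are studied by Stukow \cite{St2}.) Put $t=t_\beta$.

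Every hyperbolic structure on $S_{1,2}$ with geodesic boundary circles of equal length is invariant under the hyperelliptic involution. So Fenchel--Nielsen coordinates identify the Teichm\"uller space of $N$ with $\R^5\times\R$, where the last coordinate $\tau$ is the twist along $\beta$, and
\[
\iota(z,\tau)=(z,-\tau),\qquad t(z,\tau)=(z,\tau+1).
\]
The fixed set of $\iota$ is the hyperplane $W=\{\tau=0\}$. We call its translates under $\MM(N)$ \emph{walls}.

Suppose that $W$ meets $gW$. At a common point, $\iota$ and $g\iota g^{-1}$ are realized by isometries. Their orientation preserving lifts to the orientation double cover, a Riemann surface of genus $3$, are involutions with eight fixed points. So both lifts are the hyperelliptic involution of this Riemann surface. Hence $g\iota g^{-1}=\iota$ and $gW=W$.

Thus distinct walls are disjoint, and the stabilizer of $W$ is the centralizer of $\iota$. This centralizer is $A\times\langle\iota\rangle$, where $A$ is the subgroup preserving each side of $W$. The family of walls is locally finite, by proper discontinuity, and each wall separates. So the dual graph is a tree. The group $\MM(N)$ is transitive on its edges, and $\iota$ inverts the edge $W$. Let $D$ be the complementary region adjacent to $W$ on the side $\tau<0$, and let $B$ be its stabilizer. By Bass--Serre theory,
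\[
\MM(N)=B*_A(A\times\langle\iota\rangle).
\]

An element $g\in A$ commutes with $\iota$, so it fixes $\beta$, and $gtg^{-1}=t^{\pm1}$. Then $g(tW)=t^{\pm1}W$, and the sign is $+$ because $g$ preserves $\{\tau>0\}$. So $A$ commutes with $t$, and hence with the reflection $\iota_1=t\iota t^{-1}$ in $\{\tau=1\}$. There is therefore an endomorphism $\theta$ of $\MM(N)$ which is the identity on $B$ and sends $\iota$ to $\iota_1$.

Put $U=\{\tau>1\}$ and $V=\{\tau<1\}$. The involution $\iota_1$ exchanges $U$ and $V$, and $A$ preserves $U$. An element of $B\setminus A$ sends $W$ to another wall of $D$, so it sends $U$ into $\{\tau<0\}\subset V$. Every element of $\MM(N)\setminus B$ can be written
\[
w=g_0\,\iota\, g_1\,\iota\cdots\iota\, g_k,
\]
with $k\ge1$, $g_0,g_k\in B$ and $g_1,\dots,g_{k-1}\in B\setminus A$. Since $D\subset V$, we get $\theta(w)D\subset g_0U$. The set $g_0U$ is disjoint from $D$, so $\theta(w)\ne1$. Thus $\theta$ is injective.

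The set $g_0U$ is also disjoint from $\iota D$, which lies in $\{0<\tau<1\}$, so $\theta(w)\ne\iota$. As $\iota\notin B$, the image of $\theta$ does not contain $\iota$. So $\theta$ is an isomorphism of $\MM(N_{4,0})$ onto a proper subgroup, and in particular it is not a conjugation. This completes the proof of Theorem \ref{low}. \qed

\end{document}
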